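# Globally optimal trajectory control of connected automated traffic: Parsimonious structure and a polynomial-time approximation scheme

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies how to minimize the total fuel and time cost of $N$ connected automated vehicles that approach a pre-timed signal on one lane, under limits on speed, acceleration and spacing. The problem is infinite-dimensional, common fuel models make it non-convex, and every vehicle must also choose a green phase. We assume only that the cost rate is Lipschitz, convex in acceleration at each speed, and convex in speed during cruising. We first prove that some optimal solution is parsimonious. In suitable coordinates, consecutive vehicles join at most once, and the whole stream forms a forest of fewer than $7N$ arcs. Each arc has at most two monotone speed phases, and each phase obeys a two-parameter law. We then show that two neighbors that are not joined can be separated by a curve with a bounded number of parameters. This leads to a dynamic program whose running time is polynomial in $N$, the horizon and $1/\varepsilon$. It returns trajectories that cost at most the global optimum plus $\varepsilon$, obey the kinematic limits exactly, and meet the spacing and stop-line conditions within $\varepsilon$. The guarantee also holds behind an arbitrary lead vehicle on a freeway. The degree of the polynomial is very large, so the algorithm establishes tractability but is not a real-time method.

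## 1 Introduction

### 1.1 Background

A traffic signal makes approaching vehicles brake, wait and accelerate again, which wastes both time and fuel. Connected automated vehicles (CAVs) can be told in advance how to move, so a controller can reshape the entire stream. Zhou, Li and Ma (2017) formulated this control problem for one lane. Their shooting heuristic builds a feasible trajectory for each vehicle from a few parabolas. The stated goal of their study was the best trajectory vector under measures such as travel time and fuel consumption, but they regarded exact optimization as very hard.

There are three obstacles. First, the trajectories are coupled, and slowing one vehicle may force many others to brake. Second, tractive power contains the product of speed and acceleration, so the cost is not convex. Third, the green phases split the feasible set into exponentially many parts.

This paper overcomes all three and solves the problem globally, to any accuracy, in polynomial time (Theorem 2). The solution rests on a description of the optimum itself (Theorem 1). If two consecutive vehicles are at minimum spacing at two times, either one can copy the other in between. Optimal trajectories therefore merge and split like the branches of a tree, and trees can be optimized by dynamic programming.

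The main difficulty is to keep different branches from crossing without recording them in full. We resolve it by using speed as the independent variable. In that variable the cost of a monotone phase is convex, even for a non-convex fuel model. A vehicle obstructed only from the front then has a convex multiplier, and a vehicle obstructed only from behind has a concave one. Affine functions between the two multipliers generate a simple curve that separates the two trajectories.

### 1.2 Literature Review

One group of studies restricts the shape of the trajectories. Ma et al. (2017) tuned the acceleration rates of the shooting heuristic by numerical search. Li et al. (2018) gave an exact algorithm for a simplified model, in which each trajectory has at most five quadratic pieces and a platoon shares its acceleration rates. Xu et al. (2021) compared such heuristics numerically with an unrestricted model whose arrival and departure data are given.

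A second group optimizes one vehicle at a time. Zhang and Cassandras (2019) and Malikopoulos, Beaver and Chremos (2021) minimized squared acceleration behind a given predecessor. Tzortzoglou, Beaver and Malikopoulos (2026) classified the single-vehicle solutions under speed and acceleration limits. Joshi, Boon and Borst (2023) showed that sequential planning is jointly optimal when vehicles should stay as close to the intersection as possible. Section 5.3 shows that sequential planning can lose a factor of order $N$ for a smoothness cost.

A third group optimizes vehicles jointly. Wei et al. (2017) formulated integer and dynamic programs on a space-time lattice. However, the joint state space of such a lattice grows exponentially with $N$. Akbari, Sidorenko and Thunberg (2026) treated a tractive-energy objective by a polynomial graph search without a global guarantee. For trains, Albrecht, Howlett and Pudney (2021) minimized the tractive energy of a fleet with prescribed clearance times. They identified the choice of active separation constraints as the main obstacle to the general problem.

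In summary, convex programming handles a jointly convex cost with fixed exit times. Beyond that case, we know of no earlier polynomial-time guarantee of global optimality for a fuel objective. We also know of no earlier bound on the number of arcs in the joint optimum.

Several of our tools are borrowed. The change of coordinates comes from Newell (2002) and the shadow trajectories of Zhou, Li and Ma (2017). The recursion follows the algorithm of Erickson, Monma and Veinott (1987) for planar Steiner trees with terminals on one face. Our multipliers are a form of the adjoint variables used in train control (Howlett and Pudney, 1995). Approximation with a safety margin follows Donald et al. (1993).

Section 2 states the problem, and Section 3 describes the algorithm. Section 4 proves the structure and approximation theorems. Section 5 gives examples, and Section 6 concludes.

## 2 Problem Statement

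### 2.1 Primary Problem

We use the setting of Zhou, Li and Ma (2017) and add an objective.

**Roadway geometry.** The section is $[0,L]$, with a signal at $L>0$. The green times form a finite union $\mathcal G$ of closed intervals, which need not be periodic.

**Vehicle characteristics.** There are $N$ identical vehicles with trajectories $p_1,\dots,p_N$. A curve is *admissible* if its speed is Lipschitz and lies in $[0,\bar v]$, and its acceleration lies in $[\underline a,\bar a]$ almost everywhere. Here $\underline a<0<\bar a$, and we put $A=\max\{\bar a,-\underline a\}$. Every $p_n$ must be admissible.

**Entry boundary condition.** We require $p_n(t_n^-)=0$ and $\dot p_n(t_n^-)=v_n^-$ for given $t_n^-$ and $v_n^-$.

**Exit boundary condition.** Vehicle $n$ chooses an exit time $t_n^+\in\mathcal G$ with $p_n(t_n^+)=L$. Its exit speed $v_n^+$ must be at least a given $\underline v\in[0,\bar v]$. It then accelerates at $\bar a$ up to $\bar v$ and cruises. We call this last motion the *continuation* of its exit state.

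**Car-following safety.** For a jam spacing $s>0$ and a delay $\tau\ge0$,
$$p_n(t)\le p_{n-1}(t-\tau)-s\qquad\text{for all } t\ge t_n^-,\ n\ge2 .$$
We assume $t_n^-\ge t_{n-1}^-+\tau$, which safety requires.

**Objective.** The primary problem (PP) is to minimize
$$J=\sum_{n=1}^N\left[\int_{t_n^-}^{t_n^+}e(\dot p_n,\ddot p_n)\,dt+h_n(t_n^+,v_n^+)\right].$$
The rate $e$ measures fuel, emissions or discomfort, and $h_n$ prices the exit time and speed. We write $J^*$ for the optimal value and assume the following.

- **(A1)** The functions $e$ and $h_n$ are bounded by $K$ in absolute value and are $K$-Lipschitz in each argument.
- **(A2)** For each $v$, the function $e(v,\cdot)$ is convex.
- **(A3)** The cruising rate $\psi(v):=e(v,0)$ is convex.

Joint convexity of $e$ is not assumed.

**Definition 1.** The *shifted trajectory* of vehicle $n$ is $y_n(t)=p_n(t+n\tau)+ns$. Its entry and exit times are $\alpha_n=t_n^--n\tau$ and $\beta_n=t_n^+-n\tau$.

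We choose the time origin so that $\alpha_1\ge0$, and we fix an integer horizon $T\ge\max\mathcal G+\bar v/\bar a$. All speeds equal $\bar v$ after time $T$. Safety therefore becomes
$$y_n\le y_{n-1}\quad\text{on }[\alpha_n,T].\tag{1}$$
The $\alpha_n$ are nondecreasing. In a feasible vector the $\beta_n$ are increasing, since $y_n(\beta_n)=L+ns$.

**Definition 2.** A trajectory vector is *$\varepsilon$-feasible* if it meets all constraints with two relaxations: $|p_n(t_n^+)-L|\le\varepsilon$, and $s$ is replaced by $s-\varepsilon$ in the safety constraint.

We choose units so that the numerical data, including the ends of the green intervals, are integers. Let $B$ be the largest of $N,T,L,s,\tau,\bar v,A,K$ and $1/\varepsilon$. "Polynomial" means polynomial in $B$. We assume that the given functions can be evaluated to any inverse-polynomial accuracy in polynomial time. We treat these evaluations as exact, because errors of that size are absorbed by the estimates below.

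### 2.2 Problem Variation: Lead-Vehicle Problem

In the lead-vehicle problem (LVP), an arbitrary admissible trajectory $y_0=p_0$ is given, which cruises at $\bar v$ after time $T$. Constraint (1) is then imposed for $n=1$ as well. A freeway corresponds to a single long green interval. For PP we set $y_0\equiv+\infty$, so that both problems can be treated together.

## 3 Bundle Dynamic Programming Algorithm

For $0<\varepsilon\le1$, put
$$\zeta=\frac\varepsilon4,\qquad \gamma=\frac{\zeta}{34T},\qquad \eta=\frac{\varepsilon}{4NT(\bar v^2+A^2)},\qquad e_\eta(v,a)=e(v,a)+\eta(v^2+a^2).$$
The algorithm also uses a bound $R$ and a time step $\delta$, where $1/\delta$ is an integer. First $R$ and then $1/\delta$ are taken to be sufficiently large polynomials in $B$. The proofs show what is needed of them.

### 3.1 Walls and Plans

**Definition 3.** The *grid times* are $\delta\mathbb Z\cap[0,T]$. A *state* is a pair $\xi=(x,v)$ of multiples of $\delta^2$ with $0\le x\le L+Ns+\bar v$ and $0\le v\le\bar v$. A *step* from $(x,v)$ to $(x',v')$ takes time $\delta$ and must satisfy
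$$\underline a\delta\le v'-v\le\bar a\delta,\qquad |x'-x-\delta(v+v')/2|\le(A+2)\delta^2 .$$
Its cost is $\delta\,e(v,(v'-v)/\delta)$. Vehicle $n$ enters at time $\alpha_n$ in state $(ns,v_n^-)$. It may *exit* at a grid time $b$ in state $(x,v)$ if $b+n\tau\in\mathcal G$, $|x-L-ns|\le\zeta$ and $v\ge\underline v$. The exit cost is $h_n(b+n\tau,v)$.

The next two definitions specify the separating curves. Their form is explained by Proposition 6. In this section we only use the fact that there are polynomially many of them.

**Definition 4.** A *template* is a $C^1$ function $V$ on a speed interval $[w',w'']\subseteq[0,\bar v]$ with ends in $\delta\mathbb Z$. Its two end values lie in $\delta\mathbb Z\cap[-R,R]$. On each cell $[w,w+\delta]$ its second derivative is a constant $\hat r(w)$, given throughout by one of three rules:

1. $\hat r=0$.
2. $\hat r=1/\bar a$.
3. $\hat r(w)$ is the least minimizer of $r\,e_\eta(w,1/r)-\hat m(w)\,r$ over $r\in(1/\bar a+\delta\mathbb Z)\cap[1/\bar a,R]$. Here $\hat m$ is affine, with end values in $\delta\mathbb Z\cap[-R,R]$.

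**Definition 5.** A *piece* is a function of time of one of four kinds.

- A *linear piece* is affine, with values in $\delta\mathbb Z\cap[-R,R]$ at two grid times.
- A *convex piece* is $t\mapsto\max\,(wt-V(w))$, where $V$ ranges over at most 12 templates and $w$ over the multiples of $\delta$ in the domain of $V$.
- A *concave piece* is $t\mapsto-\sigma(-t)$, where $\sigma$ is a convex piece built with $e_\eta(v,-a)$ and $-\underline a$ in place of $e_\eta(v,a)$ and $\bar a$.
- A *continuation piece* is the continuation of a state from a grid time onward.

A *wall* is obtained by cutting the grid times into at most 12 intervals and using one piece on each. We also count $y_0$ as a wall.

A wall is specified by a bounded number of parameters, each with polynomially many values. All walls can therefore be listed in polynomial time.

We say that a vehicle with position $x(t)$ is *above* $\sigma$ if $x(t)\ge\sigma(t)-\zeta$, and *below* $\sigma$ if $x(t)\le\sigma(t)+\zeta$. The wall *separates* the pair $(k,k+1)$ if vehicle $k$ is above it and vehicle $k+1$ is below it. These conditions apply to a vehicle only once it has entered.

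**Definition 6.** A *plan* gives each vehicle $n$ a sequence of steps from its entry to an exit at some time $b_n$. After $b_n$, its position $x_n(t)$ follows the continuation. Vehicle 1 must stay below $y_0$. Each pair $(k,k+1)$ must be of one of two types.

- *Apart.* One wall separates the pair at all grid times.
- *Coupled* on $[c_k,d_k]\subseteq[\alpha_{k+1},\min\{b_k,b_{k+1}\}]$. The two vehicles have the same state on this interval. An *early wall* separates them for $t\le c_k$, and a *late wall* separates them for $t\ge d_k$.

We regard the pair $(0,1)$ as apart, with wall $y_0$. The cost of a plan is the sum of its step and exit costs.

### 3.2 The Recursion

A *bundle* is a run of vehicles $i,\dots,j$ whose consecutive pairs are all coupled at a time $t$. Let $\xi=(x,v)$ be their common state, and let $\sigma$ and $\omega$ be walls. For each argument $(i,j,t,\xi,\sigma,\omega)$ we define four least costs.

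- $P_0$ covers vehicles $i,\dots,j$ from their entries up to time $t$. Each pair among them has an early wall and is coupled from some time until $t$. Vehicle $i$ stays below $\sigma$, and vehicle $j$ stays above $\omega$.
- $F_0$ is the same for the future. It covers vehicles $i,\dots,j$ from time $t$ on, including exits and continuations, and each pair has a late wall.
- $P_1$ is like $P_0$, but also covers a complete plan for vehicles $1,\dots,i-1$. The condition on vehicle $i$ is replaced by the following one, imposed on vehicle $i$ only up to time $t$. The pair $(i-1,i)$ is either apart with wall $\sigma$, or coupled with $d_{i-1}\le t$ and late wall $\sigma$.
- $F_1$ extends $F_0$ in the same way. The pair $(i-1,i)$ is either apart with wall $\sigma$, or coupled with $c_{i-1}\ge t$ and early wall $\sigma$. Conditions on vehicle $i$ are imposed from time $t$ on.

Finally, $U(k,\omega)$ is the least cost of a plan for vehicles $1,\dots,k$ in which vehicle $k$ stays above $\omega$.

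A value $P_\phi$ or $F_\phi$ is $+\infty$ unless $t\ge\alpha_j$ and $\omega(t)-\zeta\le x\le\sigma(t)+\zeta$. Otherwise, the *bundle dynamic program* (BDP) sets it to the least of the options BDP-1 to BDP-5. We write BDP-2 to BDP-5 for $P_\phi$. The options for $F_\phi$ follow by exchanging $P$ with $F$ and stepping forward instead of backward.

**BDP-1 (end).** Let $i=j$. For $P_0$, take $0$ if $(t,\xi)$ is the entry of vehicle $i$. For $F_0$, take the exit cost if vehicle $i$ may exit at $(t,\xi)$ and its continuation stays below $\sigma$ and above $\omega$.

**BDP-2 (step).** For a step from $\xi'$ to $\xi$, take $P_\phi(i,j,t-\delta,\xi',\sigma,\omega)$ plus $j-i+1$ times the step cost.

**BDP-3 (branch).** For $i\le k<j$ and a wall $\sigma'$, take
$$P_\phi(i,k,t,\xi,\sigma,\sigma')+P_0(k+1,j,t,\xi,\sigma',\omega).$$

**BDP-4 (turn, only for $\phi=1$).** For $1\le g<i$, a wall $\sigma'$ and $\chi\in\{0,1\}$, take
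$$P_\chi(g,j,t,\xi,\sigma',\omega)+F_{1-\chi}(g,i-1,t,\xi,\sigma',\sigma).$$

**BDP-5 (apart, only for $\phi=1$).** Take $U(i-1,\sigma)+P_0(i,j,t,\xi,\sigma,\omega)$.

**BDP-6 (output).** Set $U(0,y_0)=0$, and $U(0,\omega)=+\infty$ for all other walls. For $k\ge1$, set
$$U(k,\omega)=\min_\sigma F_1\big(k,k,\alpha_k,(ks,v_k^-),\sigma,\omega\big).$$
If $U(N,0)=+\infty$, report infeasibility. Otherwise, trace back a plan that attains it. For each vehicle, interpolate the grid speeds linearly, integrate from the entry point, and append the continuation at $b_n$.

**Proposition 1.** *BDP finds a plan of least cost, if a plan exists, in polynomial time.*

*Proof.* Each option joins partial plans that meet in the state $\xi$ at time $t$, and it counts every step once. For BDP-1, 2, 3 and 5, the required conditions follow directly from those of the parts.

In BDP-4, the pairs among $g,\dots,i-1$ get their early walls from the first term and their late walls from the second. The pair $(i-1,i)$ gets its early wall from the first term, and has $d_{i-1}=t$ and late wall $\sigma$. The term with index 1 covers vehicles $1,\dots,g-1$. The other term keeps vehicle $g$ below $\sigma'$ for the rest of its life, which completes the conditions on the pair $(g-1,g)$. Hence every option is the cost of a valid partial plan.

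Conversely, take a partial plan for $P_0$. If some pair has $c_k=t$, cutting at that pair gives BDP-3, with $\sigma'$ its early wall. Otherwise, either the whole bundle shares its previous step, which gives BDP-2, or it is a single vehicle at its entry, which gives BDP-1.

Now take a partial plan for $P_1$. If the pair $(i-1,i)$ is apart, BDP-5 applies. If it is coupled with $d_{i-1}<t$, then BDP-3 or BDP-2 applies as before. If $d_{i-1}=t$, let $g$ be the least index such that all pairs among $g,\dots,i$ are coupled at time $t$. There are three cases for the pair $(g-1,g)$.

- It is apart. Take $\chi=1$, with $\sigma'$ its wall.
- It has $d_{g-1}<t$. Take $\chi=1$, with $\sigma'$ its late wall.
- It has $c_{g-1}>t$. Take $\chi=0$, with $\sigma'$ its early wall.

Each case gives BDP-4. The argument for $F$ is symmetric, and the formula for $U$ follows from the definition of $F_1$.

Compute $P_0$ and $F_0$ in increasing order of $j-i$. Then compute $P_1$ and $F_1$ in increasing order of $j$, and of $i$ for each $j$, evaluating $U(j,\cdot)$ before moving to $j+1$. Within these orders, time runs forward for $P$ and backward for $F$. Every value then depends only on earlier ones. The numbers of values and options are polynomial. ∎

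**Proposition 2.** *For sufficiently small inverse-polynomial $\delta$, the output of BDP is $\varepsilon$-feasible, and its cost exceeds that of the plan by at most $\varepsilon/2$.*

*Proof.* The output is admissible by Definition 3. It has the required entry states, exit times and exit speeds. At grid times it differs from $x_n$ by at most $\Delta=(A+2)\delta T$. The error at the stop line is thus at most $\zeta+\Delta$.

A plan has $x_n\le x_{n-1}+2\zeta$ at grid times, so (1) is violated by at most $2\zeta+2\Delta+\bar v\delta$ at any time. Speed varies by at most $A\delta$ within a step, so the two costs differ by at most $NKA\delta T$. These bounds are small enough for a suitable $\delta$. ∎

## 4 Theoretical Property Analysis

It remains to show that some plan is nearly as cheap as the true optimum. Sections 4.1–4.3 hold for every cost rate that satisfies (A1)–(A3). Sections 4.4 and 4.5 apply them to $e_\eta$.

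### 4.1 Contact Between Consecutive Vehicles

Put $q(v,a)=v^2+a^2$. A *canonical optimum* is selected in three stages:

1. Minimize $J$.
2. Among the minimizers, minimize $\sum_n\int_{\alpha_n}^{\beta_n}q(\dot y_n,\ddot y_n)\,dt$.
3. Among the remaining ones, maximize $\sum_n\int_{\alpha_n}^Ty_n\,dt$.

A canonical optimum exists whenever the problem is feasible. Indeed, the feasible vectors, together with their exit times, form a compact set under uniform convergence of positions and speeds. The first two functionals are lower semicontinuous because their integrands are convex in acceleration, and the third is continuous.

For $1\le k<N$, let $I_k$ be the closure of $\{t\in(\alpha_{k+1},\beta_k]:y_k(t)=y_{k+1}(t)\}$.

**Proposition 3.** *In a canonical optimum, each $I_k$ is an interval, possibly empty or a single point. The two vehicles have equal speeds on it.*

*Proof.* A zero of $y_k-y_{k+1}$ in $(\alpha_{k+1},\beta_k]$ is a local minimum, so the speeds agree there. Let $t_1<t_2$ be two such zeros. On $[t_1,t_2]$ we may replace $y_{k+1}$ by $y_k$, or $y_k$ by $y_{k+1}$. Both replacements preserve admissibility, the boundary conditions and (1). Hence the two curves have equal integrals of $e$ on $[t_1,t_2]$, and then equal integrals of $q$. If the curves differed, the first replacement would increase the third functional. ∎

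**Definition 7.** An admissible curve $y$ is *down-stable* on an open interval if the following holds for every compact subinterval. No admissible $\tilde y\le y$ that equals $y$ outside the subinterval, and is sufficiently close to $y$ uniformly, has a lexicographically smaller pair $(\int e,\int q)$. *Up-stable* is defined in the same way with $\tilde y\ge y$.

In a canonical optimum, $y_k$ is down-stable and $y_{k+1}$ is up-stable on each component of $(\alpha_{k+1},\beta_k)\setminus I_k$. The reason is that a small move of either vehicle into the gap between them violates no constraint.

We will use *time reversal*, which maps $y(t)$ to $-y(-t)$. It reverses the order of curves, exchanges the two kinds of stability, and turns decreasing speed into increasing speed. It replaces $e(v,a)$ by $e(v,-a)$ and $[\underline a,\bar a]$ by $[-\bar a,-\underline a]$. Assumptions (A1)–(A3) are preserved.

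### 4.2 Speed Phases and Their Prices

A *phase* is a time interval on which the speed is monotone.

**Proposition 4.** *A down-stable curve has at most three phases, which are nonincreasing, nondecreasing and nonincreasing in this order. For an up-stable curve the directions are reversed. A curve that is both has at most two phases.*

*Proof.* Let $y$ be down-stable with speed $v$. We show that there are no $t_1<t_2<t_3<t_4$ with $v(t_1)<v(t_2)>v(t_3)<v(t_4)$. Suppose there are, and choose $c\in(t_2,t_3)$ with $v(t_3)<v(c)<v(t_2)$.

On $[t_1,c]$, truncate $v$ from above at a level $w^+$ slightly below its maximum. On $[c,t_4]$, truncate it from below at a level $w^-$ slightly above its minimum. Choose the levels so that the area removed and the area added both equal a small $\theta>0$. Then $w^-<v(c)<w^+$, and the speeds at $t_1$, $c$ and $t_4$ are unchanged. The new curve is admissible, equals $y$ outside $[t_1,t_4]$, and lies between $y-\theta$ and $y$.

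By (A2), $e(v,a)\ge\psi(v)+g(v)a$, where $g(v)$ is the right derivative of $e(v,\cdot)$ at $0$. The term $g(v)\dot v$ integrates to zero over each truncated interval, since the speeds at its ends agree. By (A3), the truncation therefore lowers $\int e$ by at least
$$\theta\,\big(\psi'_+(w^+)-\psi'_-(w^-)\big)\ge0 .$$
The same computation shows that it lowers $\int q$ by at least $2\theta(w^+-w^-)>0$. This contradicts down-stability.

Now remove the longest initial and final intervals on which $v$ is nonincreasing. A decrease in what remains would be preceded and followed by an increase, which gives the excluded pattern. This proves the first claim. The second follows by time reversal, and the third by combining the two. ∎

Consider a phase $[t_0,t_1]$ on which the speed increases from $w_0$ to $w_1>w_0$. Let $\rho$ be the measure that records the time spent at each speed. Write $\rho=r(w)\,dw+\rho^{\rm c}$, where $\rho^{\rm c}$ is the singular part. Then $r=1/\ddot y\ge1/\bar a$, and $\rho^{\rm c}$ records the time with zero acceleration. A change of variables gives
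$$\int_{t_0}^{t_1}e\,dt=\int f(w,r(w))\,dw+\int\psi\,d\rho^{\rm c},\qquad f(w,r):=r\,e(w,1/r).\tag{2}$$
By (A2), $f$ is convex in $r$. Its one-sided derivatives in $r$ have the form $e-a\,\partial_ae$, so they are bounded in absolute value by $K'=(1+A)K$.

The Legendre transform $Y(w)=\max_{t\in[t_0,t_1]}(wt-y(t))$ satisfies
$$Y(w)=wt_0-y(t_0)+\int(w-u)_+\,d\rho(u),\qquad y(t)=\max_{w\in[0,\bar v]}(wt-Y(w)).\tag{3}$$
In particular, $Y''=\rho$. Conversely, take any measure on $[w_0,w_1]$ that is at least $dw/\bar a$ and has the same mass and first moment as $\rho$. Its quantile function is the speed of an admissible phase with the same end states.

**Definition 8.** A *price* for the phase is a function $\Lambda:(w_0,w_1)\to[-\infty,\infty)$ with two properties.

- For almost every $w$, the value $r(w)$ minimizes $f(w,r)-\Lambda(w)r$ over $r\ge1/\bar a$. Where $\Lambda=-\infty$, this means $r(w)=1/\bar a$.
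- We have $\Lambda\ge\psi$ at $\rho^{\rm c}$-almost every point of $(w_0,w_1)$.

Since $f(w,r)/r\to\psi(w)$ as $r\to\infty$, the first property implies $\Lambda\le\psi$ almost everywhere.

**Proposition 5.** *A down-stable phase of increasing speed has a convex price with $|\Lambda|\le K'$. An up-stable one has a concave price, which satisfies $|\Lambda|\le K'$ on an interval (possibly empty) and equals $-\infty$ elsewhere. A phase that is both has an affine price.*

*Proof.* Let $\rho^+=\rho-dw/\bar a$, and let $S$ be a Lebesgue-null set that carries $\rho^{\rm c}$. Off $S$, let $\lambda^+(w)$ be the right derivative of $f(w,\cdot)$ at $r(w)$. Let $\lambda^-(w)$ be the left derivative, which is defined where $r(w)>1/\bar a$. On $S$, put $\lambda^-=\psi$. Thus $\lambda^+$ is the marginal cost of adding time at speed $w$, and $\lambda^-$ is the marginal saving from removing it.

Let $E^+$ be the set of $w\in(w_0,w_1)\setminus S$ for which $(w,\lambda^+(w))$ lies in the support of the image of Lebesgue measure on the graph of $\lambda^+$. Define $E^-\subseteq(w_0,w_1)$ in the same way from $\lambda^-$ and $\rho^+$, without excluding $S$. These sets have full measure in $(w_0,w_1)$ for $dw$ and $\rho^+$, respectively. On their intersection, $\lambda^-\le\lambda^+$. It suffices to find $\Lambda$ of the stated shape with
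$$\Lambda\le\lambda^+\ \text{on }E^+,\qquad\Lambda\ge\lambda^-\ \text{on }E^-.\tag{4}$$

Suppose the phase is down-stable. Take $u_1<u_2<u_3$ with $u_1,u_3\in E^+$ and $u_2\in E^-$. Near each $u_i$, choose a set of positive measure on which the relevant marginal is close to its value at $u_i$. Let $\pi_1$ and $\pi_3$ be normalized Lebesgue measure on the outer sets, and let $\pi_2$ be normalized $\rho^+$ on the middle set. Choose $\kappa\in(0,1)$ so that
$$\nu=\kappa\pi_1-\pi_2+(1-\kappa)\pi_3$$
has zero first moment.

For small $\theta>0$, the measure $\rho+\theta\nu$ defines an admissible phase that differs from $y$ only on a compact subinterval of $(t_0,t_1)$. By (3), its transform is $Y+\theta H$, where $H''=\nu$ and $H$ vanishes outside the convex hull of the three sets. The function $H$ is convex, then concave, then convex, so $H\ge0$. The new curve is therefore below $y$, and it tends to $y$ as $\theta\to0$.

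By down-stability, the derivative of (2) at $\theta=0^+$ is nonnegative:
$$\kappa\int\lambda^+d\pi_1+(1-\kappa)\int\lambda^+d\pi_3\ge\int\lambda^-d\pi_2 .$$
Shrinking the three sets shows that $\lambda^-$ on $E^-$ lies below every chord of $\lambda^+$ with ends in $E^+$. Hence the convex envelope of $\lambda^+|_{E^+}$ satisfies (4).

For an up-stable phase, use $-\nu$ and exchange the roles of $E^+$ and $E^-$. Then $\lambda^+$ lies above every chord of $\lambda^-$. The concave envelope of $\lambda^-|_{E^-}$, extended by $-\infty$, satisfies (4).

If the phase is both, compare a chord of $\lambda^-$ with a chord of $\lambda^+$. The two chord inequalities show that the first lies below the second at both ends of their common interval, and hence throughout it. So the concave envelope lies below the convex envelope. The separation theorem gives an affine function between them, and it satisfies (4). If $E^-$ is empty, take $\Lambda\equiv-K'$. ∎

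### 4.3 Parsimony of the Optimal Trajectories

**Theorem 1.** *If PP is feasible, it has an optimal solution with the following properties.*

1. *Gluing the shifted trajectories $y_n|_{[\alpha_n,\beta_n]}$ along the contact intervals $I_k$ produces a forest. The forest can be divided into fewer than $7N$ arcs, each shared by a fixed run of consecutive vehicles.*
2. *Each arc has at most two phases.*
3. *Each phase of nonconstant speed has an affine function $m$ such that, at almost every speed $w$ traversed, the acceleration minimizes*
$$\frac{e(w,a)-m(w)}{|a|}\tag{5}$$
*over the admissible $a\ne0$ with the sign of the phase. Up to a null set of times, cruising occurs only at the end speeds of the phase and at speeds with $\psi(w)=m(w)$.*

*Proof.* Take a canonical optimum. By Proposition 3, each vehicle is glued to the earlier ones along at most one interval. The result is therefore a forest.

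On $[\max\{\beta_k,\alpha_{k+1}\},T]$, the gap $y_k-y_{k+1}$ is convex while vehicle $k$ accelerates at $\bar a$, and nondecreasing afterwards. Since the gap is nonnegative, its zeros there form an interval $I_k'$.

Place a node at every entry and exit. For each $k$, add nodes at the ends of $I_k$, at time $\alpha_{k+1}$ on vehicle $k$, and at the ends of $I_k'$ on vehicle $k+1$, whenever these points lie on the forest. There are at most $2N+5(N-1)$ nodes, so there are fewer than $7N$ arcs.

Consider an open arc shared by vehicles $i,\dots,j$. It lies strictly above vehicle $j+1$ whenever that vehicle is present. If it lies in $I_{i-1}'$, it is part of a continuation, and the claims hold with $m\equiv-K'$. Otherwise it lies strictly below vehicle $i-1$. All of its vehicles can then be moved together in either direction, so the arc is both down-stable and up-stable. Propositions 4 and 5 give the claims, with time reversal for the decreasing phases. ∎

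**Remark 1.** Suppose $e(v,\cdot)$ and $\psi$ are strictly convex. Then (5) has a unique minimizer wherever $m<\psi$, and $m$ touches $\psi$ at no more than one speed. The whole optimal stream is thus determined by $O(N)$ real numbers.

### 4.4 Separation by Walls

We use an elementary fact about a convex function $G$ and a concave function $H$ that are bounded on an interval.

> **(S)** If $G-H$ does not change sign, then an affine function lies between $G$ and $H$. In general, the interval splits into at most three parts on which $G-H$ does not change sign.

For $G\ge H$, the first claim is the separation theorem. For $G\le H$, take the chord through the limits of $G$ at the two ends. The second claim holds because $G-H$ is convex.

In the next proposition, $f$, $\psi$, $K$ and $K'$ refer to $e_\eta$.

**Proposition 6.** *Let $y\ge z$ on $[t_0,t_1]\subseteq[0,T]$, where both curves are admissible and have monotone speed and polynomially bounded values. Suppose that $y$ is down-stable and $z$ is up-stable on $(t_0,t_1)$ for $e_\eta$. Then some piece $\sigma$ satisfies*
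$$z-\zeta/2\le\sigma\le y+\zeta/2$$
*at all grid times in $[t_0,t_1]$.*

*Proof.* If one curve is convex and the other concave, (S) gives an affine function between them, which we round to a linear piece. If both are concave, time reversal reduces to the remaining case and turns a convex piece into a concave one.

So let both curves be convex. Their transforms $Y$ and $Z$ satisfy $Y\le Z$. We first find simple functions between the transforms, then round them, and finally transform back.

*Step 1: exact separation.* Cut $[0,\bar v]$ at the end speeds of the two curves. This gives at most five intervals. On each of them except the common speed range, $Y$ or $Z$ is affine, and we let $V^*$ be that function.

On the common range, let $\Lambda_y$ and $\Lambda_z$ be the convex and concave prices from Proposition 5. There are at most two subintervals on which $\Lambda_z=-\infty$. There $Z''=1/\bar a$, and we take $V^*=Z$.

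By (S), the rest splits into at most three intervals, each with an affine $m$ between $\Lambda_y$ and $\Lambda_z$. On each of them, $|m|\le K'$ and $m\le\psi$. The function $\psi-\eta w^2$ is convex, so the set where $\psi-m<\eta\gamma^2/4$ is an interval of length at most $\gamma$. Discard it. At most six intervals remain.

Fix one of these six. Since $f$ is strictly convex in $r$, the function $f(w,r)-m(w)r$ has a unique minimizer $r_m(w)\ge1/\bar a$. This function is at least $r(\psi-m)-K$, and its value at $r=1/\bar a$ is at most $K+K'$. Hence
$$r_m\le\frac{4(2K+K')}{\eta\gamma^2}\le R .$$

The minimizer is nondecreasing in the price. Moreover, the curve with the smaller price does not cruise at these speeds, because that price is below $\psi$. Consequently,
$$\rho_y\ge r_m\,dw\ge\rho_z\quad\text{or}\quad\rho_y\le r_m\,dw\le\rho_z$$
throughout the interval. Choose $W$ with $W''=r_m$. One of $Y-W$ and $Z-W$ is convex, the other is concave, and $Y-W\le Z-W$. By (S), adding an affine function to $W$ gives a function $V^*$ with $Y\le V^*\le Z$.

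We now have at most $4+2+6=12$ intervals. Each carries a function $V^*$ between $Y$ and $Z$ whose second derivative is $0$, $1/\bar a$ or $r_m$.

*Step 2: rounding.* Discard those of the 12 intervals that are shorter than $\gamma$. The total length discarded in Steps 1 and 2 is at most $15\gamma$. Shrink each remaining interval to ends in $\delta\mathbb Z$, and round the end values of $V^*$ and $m$ to $\delta\mathbb Z$. These values are polynomially bounded, so we obtain a template $V$.

Only the third rule of Definition 4 needs an estimate. The slope of $m$ is at most $2K'/\gamma$ in absolute value. For every speed $u$ in a cell $[w,w+\delta]$, the functions
$$r\mapsto f(w,r)-\hat m(w)r\qquad\text{and}\qquad r\mapsto f(u,r)-m(u)r$$
therefore differ on $[1/\bar a,R]$ by at most $R(K+1+2K'/\gamma)\delta$. Restricting $r$ to the grid raises the minimum of the second function by at most $2K'\delta$. Because $f$ contains the term $\eta/r$, that function is strongly convex with modulus $2\eta/R^3$.

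It follows that $|\hat r(w)-r_m(u)|^2$ is at most $\delta$ times a polynomial that does not depend on $\delta$. For sufficiently small $\delta$,
$$|V-V^*|\le\delta+\bar v^2\sup|\hat r-r_m|\le\gamma .$$

*Step 3: transforming back.* Let $\sigma$ be the convex piece formed from these templates. Since $V\ge Y-\gamma$, equation (3) gives $\sigma\le y+\gamma$.

Every speed is within $16\gamma$ of a retained multiple of $\delta$. The function $w\mapsto wt-Z(w)$ is $T$-Lipschitz for $t\in[t_0,t_1]$, and $V\le Z+\gamma$. Hence $\sigma\ge z-\gamma-16\gamma T$. Both errors are at most $17\gamma T=\zeta/2$. ∎

### 4.5 Global Optimality of the Algorithm

**Theorem 2.** *Under (A1)–(A3), BDP runs in time polynomial in $B$, for both PP and LVP. Whenever the problem is feasible, it returns an $\varepsilon$-feasible trajectory vector with $J\le J^*+\varepsilon$.*

*Proof.* By Propositions 1 and 2, it suffices to construct a plan of cost at most $J^*+\varepsilon/2$. Let $(y_n)$ be a canonical optimum for $e_\eta$. Since $0\le e_\eta-e\le\eta(\bar v^2+A^2)$, its cost under $e$ is at most $J^*+\varepsilon/4$.

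*Steps and exits.* Let $b_n$ be $\beta_n$ rounded up to a grid time. At each grid time from $\alpha_n$ to $b_n$, round the position and speed of $y_n$ down to multiples of $\delta^2$.

The speed inequalities of Definition 3 survive this rounding, because $\underline a\delta$ and $\bar a\delta$ are multiples of $\delta^2$. The position inequality holds because the trapezoidal rule errs by at most $A\delta^2$ and rounding adds at most $2\delta^2$.

The green intervals are closed and have integer ends, so $b_n+n\tau\in\mathcal G$. The rounded exit speed is at least $\underline v$, and the exit position is within $\bar v\delta+\delta^2\le\zeta$ of $L+ns$. For small $\delta$, we have $|x_n-y_n|\le\zeta/4$ at all grid times, including those on the continuation. In particular, vehicle 1 stays below $y_0$.

*Cost.* By Jensen's inequality in $a$ and by (A1), the cost of a step exceeds the corresponding integral of $e$ by at most $K(A+2)\delta^2$. Moving the exit from $\beta_n$ to $b_n$ adds at most $K(A+3)\delta$. For small $\delta$, the total cost is therefore at most $J^*+\varepsilon/2$.

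*Walls.* Fix a pair $(k,k+1)$. By Proposition 3, the set $(\alpha_{k+1},\beta_k)\setminus I_k$ has at most two components. On each of them, $y_k$ is down-stable and $y_{k+1}$ is up-stable. By Proposition 4, each component splits into at most five intervals on which both speeds are monotone. Proposition 6 gives a separating piece on each interval.

Before time $\alpha_{k+1}$, the zero piece separates the pair. From time $\max\{b_k,\alpha_{k+1}\}$ on, the continuation of $x_k$ does so.

If $I_k$ contains no grid time, these at most 12 pieces form one wall, and the pair is apart. Otherwise, let $c_k$ and $d_k$ be the first and last grid times in $I_k$. The true states agree on $I_k$, so the rounded states agree on $[c_k,d_k]$. The pieces before $c_k$, with a constant piece at $c_k$, form an early wall. The pieces after $d_k$, with a constant piece at $d_k$, form a late wall. The pair is then coupled. This completes the plan. ∎

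**Remark 2.** A small margin gives exact safety. Suppose $\underline v>0$, and let $1/\mu$ be an integer. Increase $s$ by $\mu$, and shorten each green interval by $\mu$ at both ends. After a change of units, run BDP on this instance with accuracy at most $\min\{\varepsilon,\mu,\mu\underline v/2,\underline v^2/(4A)\}$. The speed is at least $\underline v/2$ within time $\underline v/(2A)$ of $t_n^+$, so vehicle $n$ crosses $L$ within time $\mu$ of $t_n^+$. The output therefore keeps the true spacing and crosses on a true green. Its cost is at most the optimum of the tightened instance plus $\varepsilon$.

**Remark 3.** Assumption (A2) can be dropped from Theorem 2 if (A3) holds for the convex envelope $e^{**}$ of $e$ in $a$. The optimum for $e^{**}$ is a lower bound for the optimum for $e$. Run BDP on $e^{**}$, and split each step into two constant accelerations that have the same mean and attain the envelope. Apply the larger one first if the speed is at most $\bar v/2$, and the smaller one first otherwise. The speed stays admissible, and positions and costs change by at most a polynomial times $\delta$. The result is pulse-and-glide driving.

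## 5 Illustrative Examples

### 5.1 Tractive Energy

Let
$$e(v,a)=e_0+v\max\{a+D(v),0\},$$
where $e_0$ combines idling fuel and the value of time. The resistance $D$ is a quadratic with positive coefficients and $D(\bar v)<-\underline a$. This rate is not jointly convex, but it satisfies (A1)–(A3), and $\psi(v)=e_0+vD(v)$ is strictly convex.

In an accelerating phase, (5) equals $(\psi-m)/a+w$. The vehicle therefore accelerates at $\bar a$ whenever it is not cruising.

In a decelerating phase, (5) equals $(\psi-m)/|a|-w$ for $|a|\le D(w)$, and $(e_0-m)/|a|$ for $|a|\ge D(w)$. The vehicle coasts at $a=-D(w)$ where $m>e_0$, and it brakes fully where $m<e_0$. If $m\equiv e_0$, it decelerates without traction throughout.

By Theorem 1, the jointly optimal stream consists of $O(N)$ shared stretches of full acceleration, cruising and deceleration without traction. The familiar driving modes of a single train (Howlett and Pudney, 1995) thus describe an entire interacting stream.

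### 5.2 Squared Acceleration

For $e=a^2$, the law (5) gives $a^2=-m(v)$ wherever the acceleration limits are inactive. Differentiating in time shows that the jerk is constant there. The centralized optimum is therefore piecewise cubic, with $O(N)$ distinct pieces in the whole stream. This holds with the speed limits, the acceleration limits and the signal all present.

### 5.3 Joint versus Sequential Planning

Let $e=|a|$, $h_n=0$ and $\underline v=0$, with one long green interval. Vehicle 1 enters at speed $\bar v/4$. The others enter at speed $\bar v$ with headway $\tau+s/\bar v$, starting at $t_2^-=t_1^-+\tau+s/\bar v+\bar v/\bar a$. Take $L$ so large that $t_N^--t_1^-\le2L/\bar v$.

If vehicle 1 accelerates at once, every follower can cruise, so $J^*\le3\bar v/4$. If vehicle 1 instead minimizes its own cost first, it keeps its speed and exits at $t_1^-+4L/\bar v$. Every follower then has mean speed at most $\bar v/2$ and pays at least $\bar v/2$. Sequential planning thus costs at least $2(N-1)/3$ times the optimum.

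## 6 Conclusion

This paper shows that a stream of automated vehicles on a signalized lane can be optimized globally, to any accuracy, in polynomial time. The result covers non-convex fuel models, the choice of green phases and exit speeds, and the lead-vehicle problem. It also supports the premise of the shooting heuristic: on a signalized section, an exact optimum needs only a linear number of simple arcs, along which vehicles merge, follow and split.

The result has limits. The running time is polynomial in the magnitudes of the data, and its degree is a very large constant. Exact safety requires the margin of Remark 2. The proofs use identical vehicles, a level road, a single signal and a convex cruising rate. Natural next steps are a fast numerical method over the $O(N)$ parameters of Theorem 1, and extensions to grades and mixed vehicle types.
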